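\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{A short proof of Toda's theorem on extremal contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\mm}{\mathfrak{m}}
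\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\begin{abstract}
We give a short proof of Toda's theorem which recovers the target of an extremal contraction of a smooth projective surface or 3-fold from a moduli space of objects in the derived category. For surfaces, one linear estimate of masses replaces the Bogomolov-Gieseker inequalities for perverse sheaves and for semistable complexes. For 3-folds, we avoid the classification of simple perverse sheaves, and we correct the statement in two of Mori's five types.
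\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The birational steps of the Minimal Model Program for a smooth complex projective variety $X$ begin with an \emph{extremal contraction}
\[
f\colon X\to Y .
\]
Here $f$ is birational of relative Picard number one, $Y$ is normal and projective, and $-K_X$ is ample over $Y$. Birational maps often have a modular meaning. Flips come from varying GIT stability \cite{Tha}, and 3-fold flops are moduli spaces of complexes with the class of a point \cite{Br1}. This led Toda \cite{Toda} to a question, whose first case is the following.

\begin{question}
Can one obtain $Y$ as a moduli space of semistable objects of $D^b\Coh(X)$ in the sense of Bridgeland \cite{Br2}, and $f$ as a wall-crossing?
\end{question}

He treated the case $\dim X\le 3$ in three theorems. Our purpose is to give simpler proofs of all three. No result of \cite{Toda} is used in the proofs.

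\subsection{Result for surfaces}
For a stability condition $\sigma$, let $M^{\sigma}([\oO_x])$ be the set of $\sigma$-semistable objects, up to isomorphism, that have phase one and the numerical class of a point.

\begin{thm}[{\cite[Theorem 1.2]{Toda}}]\label{thm:surface}
Let $f\colon X\to Y$ be an extremal contraction of a smooth projective surface. There is a continuous path $\sigma_t$, $-1<t<1$, of stability conditions on $D^b\Coh(X)$ with the support property, such that:
\begin{itemize}
\item For $t<0$, all objects of $M^{\sigma_t}([\oO_x])$ are stable, and $X$ is their fine moduli space.
\item For $t=0$, the $S$-equivalence classes in $M^{\sigma_0}([\oO_x])$ have coarse moduli space $Y$.
\item For $t>0$, all objects of $M^{\sigma_t}([\oO_x])$ are stable, and $Y$ is their fine moduli space.
\end{itemize}
\end{thm}

The difficulty is the support property of $\sigma_0$, which is needed to deform it. In \cite{Toda} it comes from a Bogomolov-Gieseker (BG) inequality for perverse sheaves, followed by two BG inequalities for semistable complexes. The last of these is proved by an induction over walls.

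We use none of these inequalities. Let $C$ be the exceptional curve and $o=f(C)$. Take a classical stability condition on the smooth surface $Y$, with central charge $W$ and mass $m$. For $E\in D^b\Coh(X)$ we put
\begin{gather*}
F_0=\dR f_*E,\qquad F_1=\dR f_*(E(C)),\\
Z(E)=(1-\lambda)W(F_0)+\lambda W(F_1).
\end{gather*}
If $E$ is semistable of phase in $(0,1)$, then $F_1/F_0\cong\oO_o^{\oplus d}$ for some $d$, and
\begin{equation}\label{eq:idea}
m(F_0)\le |Z(E)|+\lambda d,\qquad d\le\dim\Ext^1(\oO_o,F_0)\le c\,m(F_0),
\end{equation}
with $c$ independent of $E$ and $\lambda$. Each inequality takes a few lines, and together they give the support property when $\lambda c\le 1/2$. The central charge in \cite{Toda} corresponds to $\lambda=1/2$. The theorem does not prescribe this value, and our argument uses the freedom to take $\lambda$ small.

\subsection{Result for 3-folds I: Derived equivalence}\label{subsec:types}
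Let $\dim X=3$. By Mori \cite{Mori}, $f$ contracts a prime divisor $D$, and the ideal of $f(D)$ generates $\oO_X(-D)$. In \emph{type I}, $f$ is the blow-up of a smooth curve in a smooth 3-fold. Otherwise $f(D)$ is a point. Writing $K_X\equiv f^*K_Y+aD$, the remaining types are:
\[
\begin{array}{c|cccc}
\text{type} & \text{II} & \text{III} & \text{IV} & \text{V}\\ \hline
D & \PP^2 & \PP^1\times\PP^1 & \PP^2 & \text{quadric cone in }\PP^3\\
\oO_D(-D) & \oO(1) & \oO(1,1) & \oO(2) & \oO(1)\\
a & 2 & 1 & 1/2 & 1
\end{array}
\]

\begin{thm}[{\cite[Theorem 1.3]{Toda}}]\label{thm:tilting}
For every extremal contraction $f\colon X\to Y$ of a smooth projective 3-fold, $X$ carries a vector bundle $\eE$ such that, with $\sA=f_*\eE nd(\eE)$, the functor
\[
\Phi=\dR f_*\dR\hH om(\eE,-)\colon D^b\Coh(X)\to D^b\Coh(\sA)
\]
is an equivalence.
\end{thm}

We obtain Toda's bundle from one Yoneda extension, and check the tilting property by Castelnuovo-Mumford regularity. The perverse t-structures of \cite{TU} are not needed.

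\subsection{Result for 3-folds II: Conjectural stability conditions}
Put $\Per(X/Y)=\Phi^{-1}\Coh(\sA)$. Let $\omega$ be an ample divisor on $Y$ and $B\in\QQ D$. Tilting $\Per(X/Y)$ twice, in the manner of \cite{BMT}, gives Toda's conjectural stability condition
\begin{equation}\label{eq:pair}
(Z_{B,f^*\omega},\aA_{B,f^*\omega}),\qquad
Z_{B,f^*\omega}(E)=-\int_X e^{-B-if^*\omega}\ch(E).
\end{equation}
Its objects of phase one form the category
\[
\pP_{B,f^*\omega}(1)=\{E\in\aA_{B,f^*\omega}:\Imm Z_{B,f^*\omega}(E)=0\}.
\]
As in \cite{Toda}, it is not asserted that \eqref{eq:pair} satisfies Bridgeland's axioms.

\begin{thm}[{cf.~\cite[Theorem 1.4]{Toda}}]\label{thm:3fold}
Let $f\colon X\to Y$ be an extremal contraction of a smooth projective 3-fold. For a suitable $B\in\QQ D$, the pair \eqref{eq:pair} is defined and $\pP_{B,f^*\omega}(1)$ is an abelian category of finite length. The $S$-equivalence classes of its objects of class $[\oO_x]$ have a coarse moduli space $M$, and:
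\begin{itemize}
\item In type I, $Y$ is an irreducible component of $M$.
\item In types II and IV, $M=Y$.
\item In type V, $M_{\rm red}=Y$.
\item In type III, $M_{\rm red}$ is the disjoint union of $Y$ and a finite set.
\end{itemize}
\end{thm}

The statement in \cite{Toda} has $M=Y$ in types III and V as well. This is not correct: Proposition~\ref{prop:sharp} shows that $M$ is disconnected in type III and non-reduced in type V.

The proof in \cite{Toda} determines the simple objects of $\Per(X/Y)$ type by type. The list is used to choose $B$ and to find the $S$-equivalence classes. We replace it by one Riemann-Roch identity and a computation of the Grothendieck group of $D$.

\subsection{Relation to existing works}
Theorem~\ref{thm:surface} was extended to other contractions of surfaces in \cite{To2}, \cite{TX} and \cite{Vil}, by constructing stability conditions on $X$ whose support property rests on inequalities of BG type. A variant for ideal sheaves of points appears in \cite{BM}. Karube \cite{Karu} relates Toda's stability conditions to glued ones.

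Giving a small mass to the kernel of a quotient functor is an idea studied in \cite{BPPW}. The closest work in this direction is that of Chou \cite{Cho}. He lifts stability conditions on $Y$ to weak ones on $X$. When $X$ is a K3 surface, he perturbs the lift with the heart fixed, and proves the support property by an estimate from Serre duality.

Bounds of $\Hom$ spaces by masses are studied by Halpern-Leistner and Robotis \cite{HLR} and in \cite{LLL}. Cheng \cite{Che} showed that they imply the support property. Lemma~\ref{lem:mass} is a known case of these results, for which we include a direct proof. What we add is the estimate \eqref{eq:idea}, which turns such a bound on $Y$ into the support property on $X$.

The passage to $\sA$-modules is due to Van den Bergh \cite{VdB}, and moduli of modules over such algebras are studied in \cite{Karm}. The shape of $\eE$ and the pair \eqref{eq:pair} are taken from \cite{Toda}. So is the idea of bounding lengths by adjunction and duality on $Y$, which we use in a shortened form.

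\subsection{Plan of the paper}
Section~\ref{sec:back} collects standard facts and two lemmas used in both dimensions. Theorems~\ref{thm:surface}, \ref{thm:tilting} and \ref{thm:3fold} are proved in Sections~\ref{sec:surface}, \ref{sec:3fold} and \ref{sec:conj} respectively.

\subsection{Notation and convention}
Schemes are of finite type over $\CC$, and modules are right modules. We write $N(X)$ for the numerical Grothendieck group and $\langle-\rangle$ for extension closure. In dimension at most three, two objects have the same class in $N(X)$ if and only if they have the same Chern character in $H^*(X,\QQ)$. When $f(D)$ is a point, it is denoted by $o$, and $\mm\subset\oO_Y$ is its ideal. References to \cite{Toda} are to the arXiv version.

\section{Background on stability conditions and tilting}\label{sec:back}

\subsection{Stability conditions}
A \emph{stability condition} $\sigma=(Z,\hH)$ consists of the heart $\hH$ of a bounded t-structure on $D^b\Coh(X)$ and a homomorphism $Z\colon N(X)\to\CC$. One requires $Z(E)\in\RR_{>0}e^{i\pi(0,1]}$ for $0\ne E\in\hH$, and the existence of Harder-Narasimhan (HN) filtrations. We write $\pP(\phi)$ for the category of semistable objects of phase $\phi$, and $\pP(I)=\langle\pP(\phi):\phi\in I\rangle$.

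The \emph{support property} says that $\|E\|/|Z(E)|$ is bounded on semistable objects, for a norm on $N(X)_\RR$. The stability conditions with this property form the space $\Stab(X)$.

The \emph{mass} $m_\sigma(E)$ is the sum of $|Z(G)|$ over the HN factors $G$ of $E$. It is invariant under shifts, additive on direct sums, and at least $|Z(E)|$.

\begin{thm}\label{thm:general}
\begin{enumerate}
\item[(i)] {\rm(\cite[Proposition 4.10]{MS})} HN filtrations exist automatically if $\hH$ is noetherian and $\Imm Z$ has discrete image.
\item[(ii)] {\rm(\cite{Br2}, \cite{Bay})} The map $\Stab(X)\to\Hom(N(X),\CC)$ given by $\sigma\mapsto Z$ is a local homeomorphism.
\item[(iii)] {\rm(\cite[Proposition 8.1]{Br2})} If $\sigma,\sigma'$ are joined by a path of locally finite stability conditions, then $m_{\sigma'}/m_\sigma$ is bounded.
\item[(iv)] {\rm(\cite[Proposition 3.3]{Ike})} For a distinguished triangle $E'\to E\to E''$, we have $m_\sigma(E)\le m_\sigma(E')+m_\sigma(E'')$.
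\end{enumerate}
\end{thm}

Part (iv) is proved by comparing HN polygons, and does not need the support property.

Let $Y$ be a smooth projective surface with an ample divisor $\omega$, and consider the slope $\omega\ch_1/\ch_0$. For $\beta\in\RR$, let $\tT_\beta\subset\Coh(Y)$ be generated under extensions by torsion sheaves and semistable sheaves of slope $>\beta\omega^2$. Let $\fF_\beta$ be generated by torsion free semistable sheaves of slope $\le\beta\omega^2$.

\begin{thm}[{\cite{Br3}, \cite{AB}; see \cite[Section 6]{MS}}]\label{thm:AB}
The pairs
\[
\tau_\beta=\Bigl(-\int_Y e^{-(\beta+i)\omega}\ch(-),\ \langle\fF_\beta[1],\tT_\beta\rangle\Bigr)
\]
form a continuous path of locally finite stability conditions. The heart of $\tau_0$ is noetherian.
\end{thm}

\subsection{Tilting bundles}\label{subsec:tilt}
Let $f\colon X\to Y$ be an extremal contraction with $\dim X\le3$ and exceptional divisor $D$. The line bundle $\oO_X(-D)$ is $f$-ample and $f$-globally generated. The general tilting theorem therefore takes the following form.

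\begin{thm}[{\cite[Lemma 3.2.2]{VdB}, \cite[Theorem 7.6]{HV}}]\label{thm:morita}
Suppose that the fibers of $f$ have dimension at most $r$. Let $\eE$ be a vector bundle with $R^{>0}f_*\eE nd(\eE)=0$. Assume that, locally over $Y$, the thick subcategory generated by $\eE$ contains $r+1$ consecutive powers of $\oO_X(D)$. Put $\sA=f_*\eE nd(\eE)$. Then
\[
\Phi=\dR f_*\dR\hH om(\eE,-)\colon D^b\Coh(X)\to D^b\Coh(\sA)
\]
is an equivalence. The same holds for $f\times{\rm id}_T$, for any scheme $T$.
\end{thm}

We will use
\[
\eE=\oO_X\oplus\oO_X(-D)\ \text{ if }\dim X=2,\qquad
\eE=\oO_X\oplus\oO_X(D)\oplus\vV\ \text{ if }\dim X=3.
\]
In type I we take $\vV=0$. For surfaces and in type I the theorem applies with $r=1$, because $R^{>0}f_*\oO_X(kD)=0$ for $k\le1$. In the other types $\vV$ is constructed in Section~\ref{sec:3fold}.

As a complex of $\oO_Y$-modules, $\Phi(E)$ is a direct sum of complexes $F_j(E)$, one for each listed summand of $\eE$, starting with $F_0(E)=\dR f_*E$. We write $\Per=\Per(X/Y)=\Phi^{-1}\Coh(\sA)$. Let $\Per_{\le k}$ consist of the $E\in\Per$ such that $\Phi(E)$ has support of dimension $\le k$, and put $\Per_0=\Per_{\le0}$. The category $\Per$ is noetherian, and $\Per_0$ has finite length. Away from $D$, objects of $\Per$ are just coherent sheaves.

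\begin{lem}\label{lem:adj}
Let $\hH\subset D^b\Coh(X)$ be a heart containing $\Per_{\le k}$. Let $E\in\hH$ satisfy $\Hom(\Per_{\le k},E)=0$. Then $\Hom_Y(G,\Phi(E)[j])=0$ for all $j\le0$ and all sheaves $G$ on $Y$ of dimension $\le k$.
\end{lem}

\begin{proof}
The group equals $\Hom_{\sA}(G\lotimes\sA,\Phi(E)[j])$. The cohomology modules of $G\lotimes\sA$ lie in $\Phi(\Per_{\le k})$ and in degrees $\le0$. Only finitely many of them matter, as $\Phi(E)$ is bounded. Finally, the assumptions give $\Hom(P,E[i])=0$ for $P\in\Per_{\le k}$ and $i\le 0$.
\end{proof}

\subsection{Moduli of point-like objects}\label{subsec:moduli}
A \emph{family} over a scheme $T$ is an object of $D^b\Coh(X\times T)$ whose derived fibers at closed points lie in a given set of objects. Families are taken up to isomorphism and twisting by line bundles on $T$. A fine moduli space represents this functor. A coarse moduli space corepresents it, and its closed points are the $S$-equivalence classes, that is, the classes of objects with the same Jordan-H\"older factors.

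A bounded complex whose derived fibers are sheaves is a flat family of sheaves \cite[Lemma 3.31]{Huy}. In particular, a projective variety is the fine moduli space of its skyscraper sheaves. We also need classical invariant theory.

\begin{thm}[\cite{Art}, \cite{Pro}]\label{thm:AP}
Let $A$ be a finitely generated $\CC$-algebra. The affine quotient ${\rm Rep}_n(A)/\!/{\rm GL}_n$ is a coarse moduli space for $n$-dimensional $A$-modules. Its coordinate ring is generated by the traces $\tr(\alpha)$, $\alpha\in A$.
\end{thm}

Call $E$ \emph{point-like} if $E\in\Per_0$ and $[E]=[\oO_x]$ in $N(X)$. Then $\Phi(E)$ has length $n=\rank\eE$ over $\oO_Y$, and $F_0(E)$, $F_1(E)$ have length one. A non-zero summand of $E$ supported away from $D$ already contributes length at least $n$. So either $E\cong\oO_x$ with $x\notin D$, or $E$ is supported on $D$.

For an affine open $U\subset Y$, the functor $\Phi$ identifies families of point-like objects supported over $U$ with flat families of $n$-dimensional $\sA(U)$-modules of the right numerical class. The class is locally constant in families. Hence Theorem~\ref{thm:AP} gives an affine coarse moduli space $M_U$, whose coordinate ring is generated by traces. The support of a module depends only on its $S$-equivalence class, so $M_{U'}$ is open in $M_U$ for $U'\subset U$. Every finite subset of $Y$ lies in some $U$. Thus the $M_U$ glue to a coarse moduli space $M$ of point-like objects.

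The sheaves $F_0,F_1$ define morphisms $p_0,p_1\colon M\to Y$. The support of $\Phi(E)$ is $\{p_0(E),p_1(E)\}$, so $M_U$ is the preimage of $U\times U$. In particular $M$ is affine over $Y\times Y$, hence separated. The sheaves $\oO_x$ define a morphism $X\to M$, whose composition with $p_0$ is $f$.

\begin{lem}\label{lem:trace}
Suppose that $f(D)$ is a point, and put
\[
\cC=\{E\in\Per:F_0(E)=F_1(E)=0\}.
\]
Then $p_0=p_1$. If $\cC=0$, or if $\cC$ has a unique simple object $G$ and $\Ext^1(G,G)=0$, then $p_0\colon M\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
It suffices to work over an affine open $U\ni o$. Put $A=\sA(U)$, and let $e_0,e_1\in A$ be the projections onto the first two summands of $\eE$. For $g\in\oO_Y(U)$ we have $p_j^*g=\tr(ge_j)$.

If $g(o)=0$, then $g$ is a section of $\oO_X(-D)$. Together with the canonical section of $\oO_X(D)$, it gives $\alpha,\alpha'\in A$ with $\alpha\alpha'=ge_0$ and $\alpha'\alpha=ge_1$. Hence $p_0^*g=p_1^*g$. The same is true for constants, so $p_0=p_1$.

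Put $e=e_0+e_1$. Since $\tr(\alpha e_j\alpha')=\tr(e_j\alpha'\alpha e_j)$ and $e_jAe_j=\oO_Y(U)e_j$, the trace of any element of $AeA$ is pulled back from $U$. The algebra $A/AeA$ is finite dimensional, with module category $\cC$. Under our assumption it is zero or a matrix algebra, so $A=AeA+[A,A]+\CC$. Thus every trace is pulled back from $U$, and $p_0$ is a closed immersion. It is surjective and $Y$ is reduced, so it is an isomorphism.
\end{proof}

\section{Extremal contractions of surfaces}\label{sec:surface}

In this section $f$ is the blow-up of a point $o$ of a smooth projective surface $Y$, with exceptional curve $C$. Fix an ample divisor $\omega$ on $Y$. Write $\tau_0=(W,\bB_Y)$ for the stability condition of Theorem~\ref{thm:AB}, and $m$ for its mass. The function $\Imm W=\omega\ch_1$ is integer valued. Each $\oO_y$ is semistable of phase one and mass one.

\subsection{Masses on $Y$}

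\begin{lem}\label{lem:mass}
There is $c\ge1$ such that, for all $F\in D^b\Coh(Y)$,
\[
\|F\|\le c\,m(F),\qquad \dim\Ext^1(\oO_o,F)\le c\,m(F).
\]
\end{lem}

\begin{proof}
Consider the objects $P$ for which $m(F\lotimes P)/m(F)$ is bounded independently of $F\neq0$. By Theorem~\ref{thm:general} (iv), they form a thick subcategory. It contains $\oO_Y(-k\omega)$ for all $k\in\ZZ$, by Theorem~\ref{thm:general} (iii) and the equality $m(F(-k\omega))=m_{\tau_k}(F)$. As $Y$ is smooth, these line bundles generate $D^b\Coh(Y)$ as a thick subcategory. So every $P$ has this property.

The complex $F\lotimes\oO_o\cong\dR\hH om(\oO_o,F)[2]$ is a direct sum of shifts of $\oO_o$. Its mass is $\sum_i\dim\Ext^i(\oO_o,F)$, which gives the second inequality.

The linear forms $F\mapsto W(F\lotimes P)=-\int e^{-i\omega}\ch(F)\ch(P)$ separate the points of $N(Y)_\RR$, because the intersection pairing is non-degenerate. Each of them is bounded by a multiple of $m(F)$. This gives the first inequality.
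\end{proof}

\subsection{Construction of $\sigma_0$}
Recall that $F_0(E)=\dR f_*E$ and $F_1(E)=\dR f_*(E(C))$. There is a distinguished triangle
\begin{equation}\label{eq:u}
F_0(E)\stackrel{u}{\longrightarrow}F_1(E)\longrightarrow
\dR\Gamma\bigl(E(C)\lotimes\oO_C\bigr)\otimes_\CC\oO_o,
\end{equation}
in which $u$ is natural in $E$. Put $d(E)=\chi(F_1(E))-\chi(F_0(E))$. Since $\dR f_*\oO_X=\dR f_*\oO_X(C)=\oO_Y$, we have
\begin{equation}\label{eq:pull}
F_0(\dL f^*G)=F_1(\dL f^*G)=G,\qquad u={\rm id}.
\end{equation}
With $c$ as in Lemma~\ref{lem:mass}, set $\lambda=1/(2c)$ and
\begin{align*}
\bB&=\{E\in D^b\Coh(X):F_0(E),F_1(E)\in\bB_Y\},\\
Z(E)&=(1-\lambda)W(F_0(E))+\lambda W(F_1(E))=W(F_0(E))-\lambda d(E).
\end{align*}

\begin{lem}\label{lem:sigma0}
The pair $\sigma_0=(Z,\bB)$ is a stability condition. Its semistable objects of phase one have rank $\le0$, and those of rank zero are exactly the objects of $\Per_0$.
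\end{lem}

\begin{proof}
Let $F\in\Coh(\sA)$, and let $G\subset F$ be its largest $\oO_Y$-submodule in $\tT_0$. The sheaf $G\otimes\sA$ agrees with $G^{\oplus4}$ away from $o$, so it lies in $\tT_0$. Its map to $F/G\in\fF_0$ therefore vanishes, and $G$ is an $\sA$-submodule. Thus $(\tT_0,\fF_0)$ induces a torsion pair on $\Coh(\sA)$. The corresponding tilt of $\Per$ is $\bB$.

The functor $\Phi\colon\bB\to\bB_Y$ is exact and kills no non-zero object. Hence $\bB$ is noetherian, and $Z$ maps its non-zero objects to $\RR_{>0}e^{i\pi(0,1]}$. So Theorem~\ref{thm:general} (i) applies.

If $E\in\bB$ and $\Imm Z(E)=0$, then $\Imm W(\Phi(E))=0$. This forces $\hH^0(\Phi(E))$ to be zero dimensional. As $\hH^{-1}(\Phi(E))$ is torsion free, the last assertion follows.
\end{proof}

\subsection{The support property}

\begin{prop}\label{prop:support}
The stability condition $\sigma_0$ has the support property.
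\end{prop}

\begin{proof}
The space $N(X)_\RR$ is spanned by $\oO_X(-C)$ and the objects $\dL f^*G$. So the classes of $F_j=F_j(E)$ determine the class of $E$, by adjunction. By Lemma~\ref{lem:mass}, it suffices to bound $m(F_0)$ and $m(F_1)$ by a fixed multiple of $|Z(E)|$, for $E\in\bB$ semistable of phase $\phi$.

If $\phi=1$, then $F_0$ and $F_1$ are zero or semistable of phase one. Hence $|Z(E)|=(1-\lambda)m(F_0)+\lambda m(F_1)$, and we are done.

Let $\phi<1$. Then $\Hom(\Per_0,E)=0$, so $\Hom(\oO_o,F_j)=0$ by Lemma~\ref{lem:adj}. By \eqref{eq:u}, the kernel and cokernel of $u$ in $\bB_Y$ are direct sums of copies of $\oO_o$. The kernel must vanish, and we get an exact sequence
\[
0\to F_0\to F_1\to\oO_o^{\oplus d}\to0,\qquad d=d(E).
\]
Applying $\Hom(\oO_o,-)$ gives
\begin{equation}\label{eq:d}
d\le\dim\Ext^1(\oO_o,F_0)\le c\,m(F_0).
\end{equation}

Let $G\subset F_0$ be a subobject in $\bB_Y$. By \eqref{eq:pull} and the injectivity of $u$, the adjoint map $\dL f^*G\to E$ is injective in $\bB$, and $Z(\dL f^*G)=W(G)$. As $E$ is semistable, all HN factors $G_i$ of $F_0$ have phases in $(0,\phi]$. So we can write
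\[
W(G_i)=x_iZ(E)+y_i,\qquad x_i,y_i\in\RR_{\ge0}.
\]
From $W(F_0)=Z(E)+\lambda d$ we get $\sum x_i=1$ and $\sum y_i=\lambda d$. Together with \eqref{eq:d}, this yields
\[
m(F_0)\le|Z(E)|+\lambda d\le|Z(E)|+\tfrac12\,m(F_0).
\]
Thus $m(F_0)\le2|Z(E)|$, and $m(F_1)\le m(F_0)+d\le2(1+c)|Z(E)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}
By Proposition~\ref{prop:support} and Theorem~\ref{thm:general} (ii), for small $\varepsilon>0$ there is a path $\sigma_t\in\Stab(X)$, $|t|<1$, through $\sigma_0$ with central charges
\[
Z_t(E)=Z(E)+i\varepsilon t\,d(E).
\]
We take $\varepsilon$ so small that the slicings $\pP_t$ are at distance less than $1/8$ from $\pP_0$.

\begin{prop}\label{prop:wall}
The set $M^{\sigma_t}([\oO_x])$ consists of
\begin{itemize}
\item the sheaves $\oO_x$, $x\in X$, if $t<0$;
\item all point-like objects, if $t=0$;
\item the objects $\dL f^*\oO_y$, $y\in Y$, if $t>0$.
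\end{itemize}
For $t\ne0$ these objects are $\sigma_t$-stable.
\end{prop}

\begin{proof}
We first claim that objects of $\pP_0((3/4,5/4))$ whose classes add up to $[\oO_x]$ all lie in $\Per_0$. Indeed, each of their $\sigma_0$-HN factors $G$ satisfies
\[
|\Imm Z(G)|<-\Ree Z(G)\le-Z(\oO_x)=1.
\]
As $\Imm Z$ is integer valued, $G$ has phase one. The ranks of the factors add up to zero, so the claim follows from Lemma~\ref{lem:sigma0}.

In particular, every object of $M^{\sigma_t}([\oO_x])$ is point-like. This settles the case $t=0$.

Now let $E$ be point-like and $t\ne0$. The $\sigma_t$-stable factors of $E$ lie in $\pP_t((7/8,9/8))\subset\pP_0((3/4,5/4))$, hence in $\Per_0$ by the claim. If $E$ is not $\sigma_t$-stable, the first factor is thus a proper non-zero subobject $G\subset E$ in $\Per_0$ with $t\,d(G)\le0$. Conversely, a subobject in $\Per_0$ with $t\,d(G)<0$ destabilizes $E$ in the heart $\pP_t((1/2,3/2])$.

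By Lemma~\ref{lem:trace}, $\Phi(E)=F_0\oplus F_1$ with $F_0\cong F_1\cong\oO_y$ for some $y\in Y$. The module structure consists of the maps
\[
u\colon F_0\to F_1,\qquad v\colon\mm\otimes F_1\to F_0,
\]
where $\mm=f_*\oO_X(-C)$ and $uv$ is the multiplication map. There are only two candidates for a proper non-zero submodule. The summand $F_0$ has $d=-1$, and is a submodule exactly when $u=0$. The summand $F_1$ has $d=1$, and is a submodule exactly when $v=0$.

Hence for $t>0$, the object $E$ is stable if $u\ne0$, and is not semistable otherwise. By \eqref{eq:pull}, $u\ne0$ means that $\dL f^*F_0\to E$ is an isomorphism.

For $t<0$, the same holds with $v$ in place of $u$. A non-zero $v$, up to scalars, is a point $x$ of $\PP(\mm)=X$ lying over $y$, and it determines $u$. The resulting module is $\Phi(\oO_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
For $t<0$, families are flat families of skyscraper sheaves on $X$, so $X$ is the fine moduli space.

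Let $t>0$, and let $\qQ$ be a family over $T$. Put $f_T=f\times{\rm id}_T$. Then $\dR f_{T*}\qQ$ is a flat family of skyscraper sheaves on $Y$. The map $\dL f_T^*\dR f_{T*}\qQ\to\qQ$ is an isomorphism on all derived fibers, hence an isomorphism. Also $\dR f_{T*}\dL f_T^*={\rm id}$. So the functor of families is represented by $Y$.

For $t=0$, Lemma~\ref{lem:sigma0} shows that $\Per_0$ is closed under subobjects and quotients in $\pP_0(1)$. The two categories therefore define the same $S$-equivalence on point-like objects, and the coarse moduli space is $M$. Since $\cC=0$, we have $M=Y$ by Lemma~\ref{lem:trace}.
\end{proof}

\section{Extremal contractions of 3-folds}\label{sec:3fold}

Theorem~\ref{thm:tilting} in type I was noted in Subsection~\ref{subsec:tilt}. In this section $\dim X=3$ and $f(D)=o$. Call a coherent sheaf $G$ on $X$ \emph{regular} if
\[
R^{>0}f_*G=R^{>0}f_*(G(-D))=0.
\]

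\subsection{Construction of $\vV$}
The table in Subsection~\ref{subsec:types} gives $H^{>0}(\oO_D(kD))=0$ for $k\le1$, and $H^1(\oO_D(2D))=0$. Put $l=\dim H^2(\oO_D(2D))$. Starting from Serre vanishing for $k\ll0$ and increasing $k$, we get $R^{>0}f_*\oO_X(kD)=0$ for $k\le1$, and then
\[
R^1f_*\oO_X(2D)=0,\qquad R^2f_*\oO_X(2D)\cong\oO_o^{\oplus l}.
\]
Choose a vector bundle $\wW$ on $Y$ with a surjection onto $\mm=f_*\oO_X(-D)$. It gives an exact sequence of vector bundles
\begin{equation}\label{eq:K}
0\to\kK\to(f^*\wW)(D)\to\oO_X\to0.
\end{equation}
Pushing forward \eqref{eq:K} and its twist by $-D$, we find
\[
R^1f_*\kK=\oO_o,\qquad R^2f_*\kK=0,\qquad R^{>0}f_*(\kK(-D))=0.
\]

Let $\nN$ be the direct sum of $l$ copies of a sufficiently negative line bundle on $Y$. By the Leray spectral sequence and Serre vanishing,
\begin{gather*}
\Ext^2(f^*\nN,\oO_X(2D))=\Hom(\nN,\oO_o^{\oplus l}),\\
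\Ext^2\bigl(f^*(\wW\otimes\nN)(D),\oO_X(2D)\bigr)=0.
\end{gather*}
Take $\xi$ in the first group corresponding to a surjection. Since the second group vanishes, $\xi$ is the Yoneda product of $\eqref{eq:K}\otimes f^*\nN$ with an extension
\begin{equation}\label{eq:V}
0\to\oO_X(2D)\to\vV\to\kK\otimes f^*\nN\to0.
\end{equation}
This defines $\vV$. The composition of connecting maps
\[
\nN\to R^1f_*(\kK\otimes f^*\nN)\to R^2f_*\oO_X(2D)
\]
is $\pm\xi$. The second map is thus a surjection between sheaves of length $l$, hence bijective. Now \eqref{eq:V} and its twist by $-D$ show that $\vV$ is regular. So $\eE=\oO_X\oplus\oO_X(D)\oplus\vV$ is regular.

\subsection{Proof of Theorem~\ref{thm:tilting}}

\begin{lem}\label{lem:regular}
If $G$ is regular, then $R^{>0}f_*\hH om(\eE,G)=0$.
\end{lem}

\begin{proof}
The fibers of $f$ have dimension at most two, so $G$ is relatively $2$-regular with respect to $\oO_X(-D)$, in the sense of Castelnuovo-Mumford. It is then $k$-regular for all $k\ge2$ \cite[Example 1.8.24]{Laz}, which gives $R^{>0}f_*(G(-2D))=0$. The dual of \eqref{eq:K} gives $R^{>0}f_*(\kK^\vee\otimes G)=0$. The dual of \eqref{eq:V} then gives $R^{>0}f_*(\vV^\vee\otimes G)=0$.
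\end{proof}

Taking $G=\eE$, we get $R^{>0}f_*\eE nd(\eE)=0$. By \eqref{eq:K} and \eqref{eq:V}, the thick subcategory generated by $\eE$ contains $\oO_X$, $\oO_X(D)$ and $\oO_X(2D)$, locally over $Y$. Theorem~\ref{thm:morita} with $r=2$ now proves Theorem~\ref{thm:tilting}. \qed

\begin{rmk}
Our heart $\Per$ is the one used in \cite{Toda}. The tilting bundle there is also regular and built from a sequence of the form \eqref{eq:V}, so the proof of Lemma~\ref{lem:regular} applies to it. Locally over $Y$, there are then no higher extensions between the two tilting bundles in either direction, and they define the same heart.
\end{rmk}

\section{Conjectural stability conditions}\label{sec:conj}

In this section $\dim X=3$, and $f$ is of any type. Fix an ample divisor $\omega$ on $Y$. Put $H=f^*\omega$, $\deg E=H^2\ch_1(E)$ and $\ch^B=e^{-B}\ch$. For $B\in\QQ D$, the central charge $Z=Z_{B,f^*\omega}$ is
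\[
Z(E)=\Bigl(-\ch_3^B(E)+\frac{\deg E}{2}\Bigr)+i\Bigl(H\ch_2^B(E)-\frac{\omega^3}{6}\ch_0(E)\Bigr).
\]

\subsection{The choice of $B$}
In type I we have $\td_X/f^*\td_Y=1-D/2+\theta+\cdots$, with $\theta$ of codimension two. Since $\dR f_*\oO_X=\oO_Y$, we have $f_*\theta=0$. The Grothendieck-Riemann-Roch theorem gives
\begin{equation}\label{eq:GRR}
\begin{split}
\ch(\Phi(E))&=f_*\bigl(\ch^D(E)(1+e^D)(1-D/2+\theta+\cdots)\bigr)\\
&=2f_*\bigl(\ch^D(E)(1+\theta+\cdots)\bigr).
\end{split}
\end{equation}
Hence $\ch_j(\Phi(E))=2f_*\ch_j^D(E)$ for $j\le2$. This also holds for $j=3$ if $\ch_0(E)=\ch_1(E)=0$.

\begin{lem}\label{lem:B}
There is $B\in\QQ D$ such that $\ch_3^B(E)>0$ for all non-zero $E\in\Per_0$. In type I one can take $B=D$.
\end{lem}

\begin{proof}
In type I, $2\ch_3^D(E)$ is the length of $\Phi(E)$, by \eqref{eq:GRR}.

In the other types we may assume that $E$ is supported on $D$. Let $n_j$ be the length of $F_j(E)$, and put $\delta=D^2\ch_1(E)$. The polynomial $k\mapsto\chi(E(-kD))$ has constant second derivative $\delta$, and takes the values $n_0,n_1$ at $k=0,1$. Computing $n_2=\chi(\vV,E)$ from \eqref{eq:K} and \eqref{eq:V}, we get
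\begin{equation}\label{eq:delta}
\delta=n_2+(l+1)n_0-(l\rank\wW+2)n_1.
\end{equation}

We have $\td_X=e^{-K_X/2}(1+\gamma)$ with $\gamma$ of codimension two, and $\ch_1(E)\in\ZZ D$. By Riemann-Roch, there is thus a constant $\kappa$, independent of $E$, such that $\ch_3^{(k+a/2)D}(E)=\chi(E(-kD))+\kappa\delta$ as polynomials in $k$. That is,
\begin{equation}\label{eq:RR}
\ch_3^{(k+a/2)D}(E)=(1-k)n_0+kn_1+\Bigl(\kappa-\frac{k(1-k)}2\Bigr)\delta.
\end{equation}
Taking $E=\oO_D(D)$ and $k=0$ gives $6\kappa=(1-a/2)^3+(a/2)^3$.

In type II we have $\kappa=1/6$ and $l=0$. For $k=1$, the value of \eqref{eq:RR} is $(n_0+4n_1+n_2)/6>0$.

In the remaining types $\kappa$ is $1/24$ or $7/96$, so $0<\kappa<1/8$. The coefficient of $\delta$ in \eqref{eq:RR} therefore changes sign at some $k_0\in(0,1)$. Choose a rational $k$ close to $k_0$ at which this coefficient is small and positive. By \eqref{eq:delta}, the right side of \eqref{eq:RR} is then a linear form in $n_0,n_1,n_2$ with positive coefficients.
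\end{proof}

We fix such a $B$, with $B=D$ in type I. Then $Z$ is real and negative on the non-zero objects of $\Per_0$.

\subsection{Double tilting of $\Per(X/Y)$}
We will apply the following construction twice. Let $\hH$ be a noetherian heart. Let $r,s\colon K(\hH)\to\RR$ be homomorphisms with discrete images. Assume that $r\ge0$ on $\hH$, and that $s\geq0$ on objects with $r=0$. Then $\sS=\{E\in\hH:r(E)=s(E)=0\}$ is a Serre subcategory.

Define the slope as $s/r$, with value $+\infty$ if $r=0$. An object is semistable if no proper non-zero subobject has larger slope than the corresponding quotient. HN filtrations exist, because $\hH$ is noetherian and $r$ is eventually constant along any descending chain (see \cite[Proposition 2.12]{To1}). Let $\tT$ and $\fF$ be generated by the semistable objects of slope $>0$ and $\le0$ respectively. Put $\hH^\sharp=\langle\fF[1],\tT\rangle$, and write $H^j_\hH$ for cohomology with respect to $\hH$.

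The next lemma is the argument of \cite[Proposition 7.1]{Br3}.

\begin{lem}\label{lem:tilt}
{\rm(i)} For $E\in\hH^\sharp$ we have $s(E)\ge0$. Equality holds if and only if $H^0_\hH(E)\in\sS$ and $H^{-1}_\hH(E)$ is zero or semistable of slope zero.

{\rm(ii)} Suppose that every chain $Q_0\subset Q_1\subset\cdots$ of objects of $\fF$ with $Q_i/Q_0\in\sS$ is stationary. Then $\hH^\sharp$ is noetherian.
\end{lem}

\begin{proof}
Part (i) follows from the definitions.

For (ii), let $E_0\twoheadrightarrow E_1\twoheadrightarrow\cdots$ be surjections in $\hH^\sharp$. Dropping initial terms, we may assume that $s(E_i)$ and $H^0_\hH(E_i)$ are constant. The kernel $L_i$ of $E_0\to E_i$ then has $H^0_\hH(L_i)\in\sS$. For large $i$, the subobject $H^{-1}_\hH(L_i)\subset H^{-1}_\hH(E_0)$ is constant; let $Q$ be the quotient. We get exact sequences
\[
0\to Q\to H^{-1}_\hH(E_i)\to H^0_\hH(L_i)\to0.
\]
The kernel of $H^{-1}_\hH(E_i)\to H^{-1}_\hH(E_{i+1})$ meets $Q$ trivially, so it lies in $\sS\cap\fF=0$. Thus the $H^{-1}_\hH(E_i)$ form a chain as in the hypothesis. Hence $E_i\to E_{i+1}$ is an isomorphism for large $i$.
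\end{proof}

First take $(\hH,r,s)=(\Per,\ch_0,\deg)$. The assumptions hold, with $\sS=\Per_{\le1}$, because $H^2$ is zero on $D$ and positive on every other prime divisor. Let $\bB$ be the resulting tilt.

\begin{lem}\label{lem:first}
The heart $\bB$ is noetherian. If $E\in\bB$ and $\deg E=0$, then $\Imm Z(E)\ge0$, with equality exactly when $E\in\Per_0$.
\end{lem}

\begin{proof}
In a chain as in Lemma~\ref{lem:tilt} (ii), the sheaves $\Phi(Q_i)$ are torsion free and agree in codimension one. They all lie in $\Phi(Q_0)^{\vee\vee}$, so the chain is stationary.

By Lemma~\ref{lem:tilt} (i), it remains to check two statements for $E\in\Per$:
\begin{enumerate}
\item[(a)] If $E\in\Per_{\le1}$, then $H\ch_2^B(E)\ge0$, with equality exactly when $E\in\Per_0$.
\item[(b)] If $E$ is semistable of slope zero, then $H\ch_2^B(E)\le0$.
\end{enumerate}

In type I we have $2H\ch_2^B(E)=\omega\ch_2(\Phi(E))$ by \eqref{eq:GRR}, which gives (a). In case (b), the sheaf $\Phi(E)$ is torsion free and equals $E^{\oplus2}$ outside the curve $f(D)$. So it is slope semistable of degree zero on the smooth variety $Y$. The classical BG inequality and the Hodge index theorem give (b).

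If $f(D)$ is a point, then $H\ch_2^B=H\ch_2$. This function, the rank and the degree all vanish on complexes supported on $D$. So we may replace $E$ by the sheaf $\hH^0(E)$ modulo its largest subsheaf supported on $D$. Now (a) is clear. In case (b) this sheaf is torsion free and $H$-slope semistable of degree zero. The BG inequality $H(\ch_1^2-2\ch_0\ch_2)\ge0$ holds for the nef and big divisor $H$ \cite[Theorem 3.2]{Lan}. The Hodge index theorem gives $H\ch_1^2\le0$, and (b) follows.
\end{proof}

We may therefore take $(\hH,r,s)=(\bB,\deg,\Imm Z)$, with $\sS=\Per_0$. The resulting tilt is the heart $\aA_{B,f^*\omega}$ in \eqref{eq:pair}. By Lemma~\ref{lem:tilt} (i),
\begin{equation}\label{eq:P1}
\deg\le0\ \text{ on }\pP_{B,f^*\omega}(1),\quad\text{with equality exactly on }\Per_0.
\end{equation}

\subsection{Finite length property}

\begin{prop}\label{prop:length}
The heart $\aA_{B,f^*\omega}$ is noetherian, and its Serre subcategory $\pP_{B,f^*\omega}(1)$ has finite length.
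\end{prop}

\begin{proof}
Let $\DD$ be Grothendieck duality on $Y$, normalized by $\DD\oO_y=\oO_y$. Let $Q$ belong to the torsion free class $\fF\subset\bB$, and put $Q^*=\DD\Phi(Q)$. Objects of $\Per_{\le1}$ have slope $+\infty$ in $\bB$, so Lemma~\ref{lem:adj} applies to $Q$ with $k=1$.

For $j\le0$ we get $\Hom(Q^*,\oO_y[j])=\Hom(\oO_y,\Phi(Q)[j])=0$. Hence $\hH^{\ge0}(Q^*)=0$. If $G$ is a pure one dimensional sheaf on $Y$, then so is $\DD(G[1])$, and
\[
\Hom(\hH^{-1}(Q^*),G)=\Hom(Q^*,G[1])=\Hom(\DD(G[1]),\Phi(Q))=0.
\]
Hence $\hH^{-1}(Q^*)$ has finite length.

For a chain as in Lemma~\ref{lem:tilt} (ii), we now have exact sequences
\[
\hH^{-1}(Q_0^*)\to\DD\Phi(Q_i/Q_0)\to\hH^0(Q_i^*)=0.
\]
They bound the length of $\Phi(Q_i/Q_0)$. So the chain is stationary, and $\aA_{B,f^*\omega}$ is noetherian.

Let $E_0\supset E_1\supset\cdots$ be a chain in $\pP_{B,f^*\omega}(1)$. By \eqref{eq:P1} we may assume that $\deg E_i$ is constant, so that $E_0/E_i\in\Per_0$. These objects are quotients of $H^0_\bB(E_0)\in\Per_0$. Their lengths are thus bounded, and the chain is stationary.
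\end{proof}

\subsection{Proof of Theorem~\ref{thm:3fold}}
By \eqref{eq:P1}, $\Per_0$ is a Serre subcategory of $\pP_{B,f^*\omega}(1)$, and contains all its objects of class $[\oO_x]$. So the coarse moduli space in the theorem is the scheme $M$ of Subsection~\ref{subsec:moduli}. It remains to compare $M$ with $Y$.

\smallskip
\emph{Types I and III.}
This step is valid in every type. For $y\in Y$, the finite dimensional algebra $\sA\otimes\oO_y$ has finitely many simple modules. Hence the morphism $X\to M$ maps the connected fiber $f^{-1}(y)$ to a finite set, and so to a point. As $f_*\oO_X=\oO_Y$, it factors through a morphism $\iota\colon Y\to M$. This is a section of the separated morphism $p_0$, hence a closed immersion.

The image of $\iota$ contains the open set $p_0^{-1}(Y\setminus f(D))$, so it is an irreducible component of $M$. If $f(D)$ is a point, the complement of $\iota(Y)$ lies in the finite set $p_0^{-1}(o)$.

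\smallskip
\emph{Type V.}
This step is valid in types II, IV and V. Let $K_D$ be the Grothendieck group of the objects of $\Per_0$ supported on $D$. It is free on the simple objects, so the class of an object determines its $S$-equivalence class. These objects form a heart in the category of complexes supported on $D$. By d\'evissage, $K_D=K(\Coh(D))$.

For a line $\ell\subset D$ we have $D\setminus\ell\cong\mathbb{A}^2$. So $K_D$ is generated by $\oO_D$, $\oO_\ell$ and $\oO_x$. Their classes in $N(X)$ are linearly independent. Hence $K_D\cong\ZZ^3$ injects into $N(X)$. It follows that $p_0^{-1}(o)$ is a single point, and $M_{\rm red}=Y$.

\smallskip
\emph{Types II and IV.}
The lengths $(n_0,n_1)$ define a map $K_D\to\ZZ^2$, with values $(1,1)$ on $\oO_x$ and $(0,1)$ on $\oO_D(D)$. Its kernel has rank one. So the category $\cC$ of Lemma~\ref{lem:trace} has at most one simple object.

Let $G$ be the sheaf $\oO_{\PP^2}(-2)$ on $D$ in type II, and $\Omega_{\PP^2}(-1)$ in type IV. Both $G$ and $G(-D)$ have no cohomology, so $G\in\cC$ by Lemma~\ref{lem:regular}. A simple quotient of $G$ is isomorphic to a simple subobject, and $\End(G)=\CC$. Hence $G$ is simple. In the exact sequence
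\[
\Ext^1_D(G,G)\to\Ext^1_X(G,G)\to\Hom_D(G,G(D)),
\]
the outer terms vanish, because $G$ is a rigid stable bundle on $\PP^2$ and $\oO_D(D)$ is negative. Lemma~\ref{lem:trace} gives $M=Y$. \qed

\medskip
Finally we show that the qualifications in types III and V are necessary. This is not needed for any of the proofs above.

\begin{prop}\label{prop:sharp}
The scheme $M$ is disconnected in type III, and non-reduced in type V.
\end{prop}

\begin{proof}
For $E\in\cC$, the length of $\Phi(E)$ is $D^2\ch_1(E)$ by \eqref{eq:delta}, which is a multiple of $D^3$. So a sheaf $G$ of rank one on $D$, such that $G$ and $G(-D)$ have no cohomology, is a simple object of $\cC$. For $x\in D$ we have $\Hom(G,\oO_x)\neq0$, so $G$ is a subobject of $\oO_x$ in $\Per_0$.

In type III, this applies to $G=\oO_D(-1,-2)$ and $G'=\oO_D(-2,-1)$. The two rulings of $D$ are numerically equivalent on $X$, as $f$ is extremal. Thus $[G]=[G']$ in $N(X)$. The object $(\oO_x/G)\oplus G'$ is point-like, but is not $S$-equivalent to $\oO_x$. It gives a point of $M$ outside $\iota(Y)$, which is isolated.

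In type V, it applies to $G=\oO_D(-3\ell)$. Near the vertex of $D$ there is a non-split sequence $0\to G\to\oO_D^{\oplus2}\to G\to0$. Since $H^2(\oO_D)=0$, there is also a global non-split self-extension $\widetilde G$ of $G$. View it as a family over $T=\Spec R$, where $R=\CC[\epsilon]/(\epsilon^2)$. Then
\[
\widetilde G\oplus\bigl((\oO_x/G)\otimes R\bigr)
\]
is a family of point-like objects. Its $F_0$ is a constant family, so the composition $T\to M\to Y$ is constant.

On the other hand, for an affine open $U\ni o$, the algebra $\sA(U)$ acts on $\Phi(G)$ through a full matrix algebra ${\rm Mat}(\CC)$. Its image in $\End_R(\Phi(\widetilde G))$ meets $\epsilon\,{\rm Mat}(\CC)$ non-trivially, since otherwise $\widetilde G$ would split. The intersection is a bimodule over ${\rm Mat}(\CC)$, so it is all of $\epsilon\,{\rm Mat}(\CC)$. Hence some trace is non-constant on $T$, and $T\to M$ is non-constant. So $p_0$ is not an isomorphism. As $M_{\rm red}=Y$, the scheme $M$ is non-reduced.
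\end{proof}

\end{document}
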